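\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{On binomial sums and additive energies: a proof by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Kova\v{c}'s inequality for sums of squared binomial coefficients, which yields the sharp bound for $k$-additive energies of subsets of $\{0,1\}^d$.
The earlier proofs for general $k$ rest on a second-order differential equation and are computer assisted.
The present one is a direct induction on $k$, whose step consists of one differentiation and two convexity inequalities.
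\end{abstract}

\maketitle


\section{Introduction}
This note gives a short proof of the following inequality, which was conjectured by de Dios Pont, Greenfeld, Ivanisvili, and Madrid \cite{DGIM23} and first proved by Kova\v{c} \cite[Theorem~1]{Kov23}.

\begin{theorem}\label{thm:main}
Let $k$ be a positive integer and put
\begin{equation}\label{eq:defofpk}
p_k:=\log_2\binom{2k}{k}.
\end{equation}
Then all real numbers $a,b\geq0$ satisfy
\begin{equation}\label{eq:mainineq}
\sum_{j=0}^{k} \binom{k}{j}^2 a^{p_k(k-j)/k} b^{p_k j/k} \leq (a+b)^{p_k}.
\end{equation}
\end{theorem}

Here $0^0$ means $1$. Both sides of \eqref{eq:mainineq} equal $\binom{2k}{k}$ at $a=b=1$, so the exponent cannot be lowered.

Kane and Tao \cite[Lemma~8]{KT17} treated $k=2$, and \cite[Lemma~5]{DGIM23} covers $k\leq10$.
We know of two proofs for general $k$.
The original one \cite{Kov23} normalizes $a+b=1$ and splits the range of $b$.
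Near the endpoints it estimates the sum term by term, using Stirling's formula and numerical checks for $k<100$.
Elsewhere it applies a maximum principle to a second-order differential equation derived from Legendre's.
The second proof is due to Crmari\'{c}, Kova\v{c}, and Shiraki \cite[Lemma~4]{CKS25}, who extended the inequality, in an integral form, to all real $k\geq1$.
It is again built on a Legendre-type equation, verified by computer algebra, and it also uses asymptotic expansions at the points of equality.
Their extension has since served as an input for nonlinear Hausdorff--Young inequalities \cite{CR26}.

\smallskip
Interest in Theorem~\ref{thm:main} stems from additive combinatorics.
The \emph{$k$-additive energy} $E_k(A)$ of a finite set $A\subset\mathbb{Z}^d$ counts the solutions of $a_1+\cdots+a_k=a_{k+1}+\cdots+a_{2k}$ with all $a_i\in A$.

\begin{corollary}[\cite{KT17,DGIM23,Kov23}]\label{cor:additive}
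If $d$ and $k$ are positive integers and $A\subseteq\{0,1\}^d$, then $E_k(A)\leq|A|^{p_k}$.
\end{corollary}

The full cube gives equality. For recent progress on larger cubes, see Shao and Sun \cite{SS26}.

\smallskip
Theorem~\ref{thm:main} is proved in Section~\ref{sec:theorem}.
Instead of studying each $k$ separately, we pass from $k-1$ to $k$.
In a suitable variable $t$, the derivative of the $k$-th sum is $2k\sinh t$ times the preceding sum.
The right-hand sides of \eqref{eq:mainineq} satisfy the same recursion as an inequality, because $\cosh$ is log-convex and $\sinh$ is log-concave.
One integration then completes the induction.
The argument needs no second-order equation, analysis of critical points, Stirling's formula, splitting of the range, or computer.
It concerns integers $k$, so it gives the whole of Theorem~\ref{thm:main} but not the extension to real $k$ from \cite{CKS25}.

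The recursion itself is a classical property of the Legendre polynomials; see Remark~\ref{rem:legendre}.
The thought of comparing consecutive values of $k$ appears in a remark in \cite[Section~3]{DGIM23}, which suggests on numerical grounds that the ratio of the two sides of \eqref{eq:mainineq} decreases in $k$.
We neither prove nor use that monotonicity.
As far as we know, our comparison, Lemma~\ref{lm:super} below, is new.

Section~\ref{sec:corollary} recalls the known deduction of Corollary~\ref{cor:additive}, and Section~\ref{sec:means} records a by-product of the proof concerning means.


\section{Proof of Theorem~\ref{thm:main}}
\label{sec:theorem}
Write $r_k:=k/p_k$ and define
\[ g_k(t) := \sum_{j=0}^{k} \binom{k}{j}^2 e^{(k-2j)t}, \qquad h_k(t) := (2\cosh r_k t)^{p_k}. \]
If $ab=0$, then \eqref{eq:mainineq} is an equality.
Otherwise, by homogeneity and symmetry, we may take $a=e^{r_kt}$ and $b=e^{-r_kt}$ with $t\geq0$.
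Thus we have to show that
\begin{equation}\label{eq:mainineq2}
g_k(t)\leq h_k(t) \quad\text{for } t\geq0.
\end{equation}
We begin with the only facts about the exponents that will be needed.

\begin{lemma}\label{lm:exponents}
For $k\geq2$ we have $k<p_k<2k-1$ and
\begin{equation}\label{eq:exponents}
p_{k-1} \leq (p_k-2)+(2r_k-1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta_i:=-\log_2(1-\frac{1}{2i})$, so that $1=\delta_1>\delta_2>\cdots>0$.
The identity $\binom{2i}{i}=4(1-\frac{1}{2i})\binom{2i-2}{i-1}$ gives $p_i=p_{i-1}+2-\delta_i$, where $p_0=0$.
Hence $2k-p_k=\delta_1+\cdots+\delta_k$ lies in $(1,k)$, which is the first claim.
Bernoulli's inequality $(1-\frac{1}{2k})^k\geq\frac12$ says that $\delta_1\geq k\delta_k$, so
\[ 2k-p_k = \delta_1+(\delta_2+\cdots+\delta_k) \geq k\delta_k+(k-1)\delta_k \geq p_k\delta_k. \]
Dividing by $p_k$ we get $2r_k-1\geq\delta_k=p_{k-1}-p_k+2$.
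\end{proof}

\begin{lemma}\label{lm:recursion}
For $k\geq2$ and all $t$ we have $g_k'(t)=2k\,(\sinh t)\,g_{k-1}(t)$.
\end{lemma}

\begin{proof}
For $0\leq j\leq k$, the coefficient of $e^{(k-2j)t}$ in $k(e^t-e^{-t})g_{k-1}(t)$ is
\[ k\binom{k-1}{j}^2-k\binom{k-1}{j-1}^2 = \frac{(k-j)^2-j^2}{k}\binom{k}{j}^2 = (k-2j)\binom{k}{j}^2, \]
and this is also its coefficient in $g_k'(t)$.
\end{proof}

\begin{lemma}\label{lm:super}
For $k\geq2$ and $t>0$ we have $h_k'(t)>2k\,(\sinh t)\,h_{k-1}(t)$.
\end{lemma}

\begin{proof}
We use H\"{o}lder's inequality in the form
\begin{equation}\label{eq:holder}
2\cosh(\alpha u+\beta v) \leq (2\cosh u)^{\alpha}(2\cosh v)^{\beta} \quad\text{for } \alpha,\beta\geq0,\ \alpha+\beta\geq1.
\end{equation}
When $\alpha+\beta=1$ this is the convexity of $\log\cosh$.
The general case follows by applying it to the weights $\alpha/s$ and $\beta/s$, where $s=\alpha+\beta\geq1$, and noting that $2\cosh sw\leq(2\cosh w)^s$.

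Abbreviate $p=p_k$ and $r=r_k$. By Lemma~\ref{lm:exponents} we have $p>2$ and $1/2<r<1$, and \eqref{eq:holder} applies with
\[ \alpha=\frac{p-2}{p_{k-1}}, \quad \beta=\frac{2r-1}{p_{k-1}}, \quad u=rt, \quad v=t. \]
Since $(p-2)r+(2r-1)=k-1$, we have $\alpha u+\beta v=r_{k-1}t$.
Raising \eqref{eq:holder} to the power $p_{k-1}$ therefore gives
\begin{equation}\label{eq:step1}
h_{k-1}(t) \leq (2\cosh rt)^{p-2}(2\cosh t)^{2r-1}.
\end{equation}
Next, $\log\sinh$ is strictly concave on $(0,\infty)$, its second derivative being $-1/\sinh^2$.
As $2rt$ is the convex combination of $t$ and $2t$ with weights $2-2r$ and $2r-1$, it follows that
\begin{equation}\label{eq:step2}
(\sinh t)(2\cosh t)^{2r-1} = (\sinh t)^{2-2r}(\sinh 2t)^{2r-1} < \sinh 2rt.
\end{equation}
Combining \eqref{eq:step1} and \eqref{eq:step2} we obtain
\begin{align*}
2k\,(\sinh t)\,h_{k-1}(t) & < 2k\,(\sinh 2rt)(2\cosh rt)^{p-2} \\
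& = 2pr\,(\sinh rt)(2\cosh rt)^{p-1} = h_k'(t). \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{eq:mainineq2} by induction on $k$, starting from $g_1(t)=2\cosh t=h_1(t)$.
Let $k\geq2$ and suppose that $g_{k-1}\leq h_{k-1}$ on $[0,\infty)$.
For $t>0$, Lemmata~\ref{lm:recursion} and \ref{lm:super} give
\begin{equation}\label{eq:derivatives}
g_k'(t) = 2k\,(\sinh t)\,g_{k-1}(t) \leq 2k\,(\sinh t)\,h_{k-1}(t) < h_k'(t).
\end{equation}
Moreover, $g_k(0)=\binom{2k}{k}=2^{p_k}=h_k(0)$ by Vandermonde's identity.
Hence $g_k\leq h_k$ on $[0,\infty)$.
\end{proof}

\begin{remark}\label{rem:legendre}
The link between \eqref{eq:mainineq} and the Legendre polynomials $P_k$ was pointed out in \cite{DGIM23}. In our notation it reads $g_k(t)=(2\sinh t)^kP_k(\coth t)$, and Lemma~\ref{lm:recursion} is equivalent to the classical relation
\[ (z^2-1)P_k'(z) = k\big(zP_k(z)-P_{k-1}(z)\big); \]
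see \cite[Formula~14.10.5]{NIST}.
This first-order relation between consecutive degrees takes over the role played in \cite{Kov23,CKS25} by the second-order equation for a single degree.
\end{remark}


\section{Proof of Corollary~\ref{cor:additive}}
\label{sec:corollary}
The following argument comes from \cite[Section~3]{DGIM23}, which extends the case $k=2$ in \cite{KT17}. We include it for completeness.

We induct on $d$, the case $d=0$ being trivial.
Write $A=(A_0\times\{0\})\cup(A_1\times\{1\})$ with $A_0,A_1\subseteq\{0,1\}^{d-1}$, and let $F_m(\xi):=\sum_{x\in A_m}e^{2\pi i x\cdot\xi}$ for $m=0,1$.
Orthogonality of characters and H\"{o}lder's inequality give
\begin{align*}
E_k(A) & = \int_{[0,1]^{d-1}}\int_0^1 \big|F_0(\xi)+e^{2\pi i\theta}F_1(\xi)\big|^{2k} \,\textup{d}\theta\,\textup{d}\xi \\
& = \sum_{j=0}^{k}\binom{k}{j}^2 \int_{[0,1]^{d-1}} |F_0(\xi)|^{2(k-j)}|F_1(\xi)|^{2j} \,\textup{d}\xi \\
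& \leq \sum_{j=0}^{k}\binom{k}{j}^2 E_k(A_0)^{(k-j)/k}E_k(A_1)^{j/k}.
\end{align*}
By the induction hypothesis and Theorem~\ref{thm:main} with $a=|A_0|$ and $b=|A_1|$, the last sum is at most $|A|^{p_k}$. \qed


\section{Comments on number means}
\label{sec:means}
Bochi observed (see \cite[Section~4]{Kov23}) that Theorem~\ref{thm:main} amounts to the inequality $W_k\leq M_k$ between the Whiteley mean and the power mean
\[ W_k(x,y) := \bigg( \binom{2k}{k}^{-1}\sum_{j=0}^{k}\binom{k}{j}^2 x^{k-j}y^{j} \bigg)^{1/k}, \qquad
M_k(x,y) := \Big(\frac{x^{r_k}+y^{r_k}}{2}\Big)^{1/r_k}. \]
Our proof gives slightly more. If $x\geq y>0$ and $x/y=e^{2t}$, then
\[ \frac{M_k(x,y)^k-W_k(x,y)^k}{(xy)^{k/2}} = \binom{2k}{k}^{-1}\big(h_k(t)-g_k(t)\big). \]
By \eqref{eq:derivatives}, for $k\geq2$ this normalized gap is a strictly increasing function of $x/y\in[1,\infty)$.
In particular, for $k\geq2$ equality holds in \eqref{eq:mainineq} exactly when $a=b$ or $ab=0$.


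\end{document}
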